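\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,booktabs,hyperref}

\newcommand{\GeV}{\,\text{GeV}}
\newcommand{\MeV}{\,\text{MeV}}
\newcommand{\diff}{\text{d}}
\newcommand{\amu}{a_\mu^{3\pi}|_{\leq 1.8\GeV}}
\renewcommand{\Im}{\text{Im}\,}
\renewcommand{\Re}{\text{Re}\,}
\numberwithin{equation}{section}

\title{Three-pion contribution to hadronic vacuum polarization\\ at subpercent precision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the $3\pi$ contribution to hadronic vacuum polarization (HVP) in $(g-2)_\mu$ from the 2026 SND measurement, the BaBar measurement, and a published dispersive fit to the earlier energy scans. In this channel the assumed correlations of systematic errors can move a global fit by as much as its quoted uncertainty. We therefore combine the three inputs after integration, with weights that minimize the variance for the least favorable correlation of the errors they share. The result is $\amu=45.80(33)(13)(10)[37]\times10^{-10}$, where the errors refer to the inputs, unknown correlations, the removal of vacuum polarization, and the total. The best previous uncertainties are $0.53\times10^{-10}$, from the global dispersive fit, and $0.47\times10^{-10}$, from SND. Like that fit, our result does not use Belle~II; adding the dispersive evaluation of those data gives $45.98(41)\times10^{-10}$. From the homogeneity of the dispersive constraints we further derive a lower bound on the uncertainty of any unbiased linear analysis, which is about $0.25\times 10^{-10}$ for the data used here.
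\end{abstract}

\section{Introduction}
\label{sec:intro}

Integrating a cross section that is dominated by narrow resonances requires control over both its line shape and its normalization. For $e^+e^-\to3\pi$ the line shape is strongly restricted by general principles. The rescattering of the pions follows from Khuri--Treiman (KT) equations~\cite{KT}, and the amplitude at vanishing photon virtuality from the chiral anomaly~\cite{WZW}. The normalization of the $\omega$ and $\phi$ peaks has to come from experiment.

The main application is the hadronic-vacuum-polarization (HVP) contribution to the anomalous magnetic moment of the muon $a_\mu$, which has now been measured to $1.5\times10^{-10}$~\cite{FNAL}. In the HVP integral only the $2\pi$ channel is larger than $3\pi$~\cite{WP20,WP25}. Hoferichter, Hoid, and Kubis~\cite{HHK19} built a fit function from the above constraints and found $\amu=46.2(8)\times10^{-10}$. With Schuh they later added isospin breaking and the BaBar data of~\cite{BaBar}, obtaining~\cite{HHKS,HHK25}
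\begin{equation}
\label{HHKS}
\amu=45.91(37)(35)(13)[53]\times10^{-10}.
\end{equation}
The errors are due to the fit, the truncation of a conformal expansion, and the phase of the $\rho$--$\omega$ mixing parameter. Belle~II then reported the higher value $48.91(1.09)\times10^{-10}$~\cite{Belle}, from data that proved to be in tension with the dispersive representation~\cite{HHK25}. The most precise determination known to us is the recent one by SND~\cite{SND26},
\begin{equation}
\label{SND}
a_\mu^{3\pi}|_{[0.62,1.975]\GeV}=45.95(6)(47)\times10^{-10}.
\end{equation}

At this precision the correlations among systematic errors become a limitation of their own. In Table~6 of~\cite{HHK19}, the preferred fit changes by $0.54\times10^{-10}$ when they are switched off. A dedicated study~\cite{KNTW} assigns a correlation-induced uncertainty of $0.58\times10^{-10}$ to the $3\pi$ channel in the compilation of~\cite{KNT19}. Both numbers exceed the total error in~\eqref{HHKS}, which has no such component.

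In this paper we combine~\eqref{SND} with the earlier data in a way that limits this sensitivity, and ask how much more a global fit could achieve. We perform no new fit to cross-section data: all numbers follow by elementary arithmetic from published results, which are quoted where needed. Section~\ref{sec:disp} isolates the property of the dispersive representation on which the argument rests. The combination and a bound on the attainable precision are derived in Sect.~\ref{sec:comb}. The consequences for $a_\mu$ follow in Sect.~\ref{sec:amu}, and a summary in Sect.~\ref{sec:summary}.

\section{Normalization of the $\boldsymbol{\gamma^*\to3\pi}$ amplitude}
\label{sec:disp}

The quantity to be determined is~\cite{HVP}
\begin{align}
\label{master}
I&\equiv10^{10}\times\amu=10^{10}\times\frac{m_\mu^2}{12\pi^3}\int^{(1.8\GeV)^2}_{\text{thr}}\frac{\diff s}{s}\,\hat K(s)\,\sigma(s),\notag\\
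\hat K(s)&=\frac{3s}{m_\mu^2}\int_0^1\diff x\,\frac{x^2(1-x)}{x^2+(1-x)s/m_\mu^2}.
\end{align}
Here $\sigma$ is the bare $e^+e^-\to3\pi$ cross section, which contains final-state radiation but no vacuum polarization (VP). Values and errors of $a_\mu$ without an explicit power of ten are in units of $10^{-10}$.

In the representation of~\cite{HHK19,HHKS} the cross section factorizes as
\begin{equation}
\label{rep}
\sigma(q^2)=|a(q^2)|^2\,\Phi(q^2),\qquad
a(q^2)=\alpha_A+\frac{q^2}{\pi}\int_{s_\text{thr}}^\infty\diff s'\frac{\Im\mathcal A(s')}{s'(s'-q^2)}+C_p(q^2).
\end{equation}
The function $\Phi$ is the phase-space integral of the normalized KT solution, corrected for final-state radiation. $\mathcal A$ is a sum of resonance terms with residues $c_V$, and $\rho$--$\omega$ mixing enters as a factor multiplying the $\omega$ term, with a phase $\delta_\epsilon$. $C_p$ is a conformal polynomial with coefficients $c_i$, of which $p_\text{conf}$ are free. The others are fixed by the absence of an $S$-wave cusp and by the sum rule
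\begin{equation}
\label{SR}
\alpha_A=\frac1\pi\int_{s_\text{thr}}^\infty\diff s'\frac{\Im a(s')}{s'}.
\end{equation}
Finally, the anomaly predicts~\cite{BBC,HHK25}
\begin{equation}
\label{anomaly}
3\alpha_A=1.066(10)\times32.19(10)\GeV^{-3}.
\end{equation}

The function $a(q^2)$ is linear in $(\alpha_A,c_V,c_i)$. The cusp condition and~\eqref{SR} are linear and homogeneous in the same parameters. At fixed masses, widths, and mixing parameter, the transformation
\begin{equation}
\label{scaling}
(\alpha_A,c_V,c_i)\to\sqrt\lambda\,(\alpha_A,c_V,c_i),\qquad \sigma\to\lambda\sigma,\qquad I\to\lambda I
\end{equation}
therefore preserves every constraint except~\eqref{anomaly}. The latter can be treated as one additional measurement, of the quantity $\alpha_A^2$, which scales like the cross section and has a relative error of $2.0\%$.

\section{Combination of $\boldsymbol{e^+e^-}$ data}
\label{sec:comb}

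\subsection{Unknown correlations and unbiased estimates}
\label{sec:method}

Let $y_i$ be the data, including the value of $\alpha_A^2$. We expand the fit function and the integral around a reference point close to the best fit, $\sigma=\sigma^0+X\theta$ and $I=I^0+g\cdot\theta$, with parameters $\theta$. To first order in the errors, a $\chi^2$ fit or a direct integration produces an estimate of the form
\begin{equation}
\label{linear}
\hat I=I^0+\sum_iw_i\,(y_i-\sigma_i^0),
\end{equation}
which is unbiased if and only if $X^Tw=g$. Relative errors are understood to multiply $\sigma^0_i$ rather than $y_i$, to avoid the D'Agostini bias~\cite{DAgostini}.

Suppose that the errors arise from independent sources $\alpha$ of zero mean. Source $\alpha$ shifts point $i$ by $\varepsilon_{\alpha i}$, with known standard deviation $\delta_{\alpha i}$ but unknown correlations between points. An uncorrelated error is a source that acts on a single point. Since $|\langle\varepsilon_{\alpha i}\varepsilon_{\alpha j}\rangle|\leq\delta_{\alpha i}\delta_{\alpha j}$, we have
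\begin{equation}
\label{worst}
\text{Var}\,\hat I\leq V(w)\equiv\sum_\alpha\Big(\sum_i|w_i|\,\delta_{\alpha i}\Big)^2.
\end{equation}
Equality holds for $\varepsilon_{\alpha i}=\pm\delta_{\alpha i}\,\xi_\alpha$, with the sign of $w_i$ and $\langle\xi_\alpha^2\rangle=1$. Thus $V(w)$ is the variance for the least favorable correlations. For non-negative weights it equals the variance computed with $100\%$ correlations, while for weights of both signs it can be larger.

The minimum of $V$ is easily found if all $y_i$ estimate the same quantity, so that the only condition is $\sum_iw_i=1$. The replacement
\begin{equation}
w_i\to\frac{\max(w_i,0)}{\sum_j\max(w_j,0)}
\end{equation}
preserves this condition. It does not increase any $|w_i|$, because the denominator is at least $1$. It thus suffices to consider $w_i\geq0$, in which case
\begin{equation}
\label{quadratic}
V(w)=w^TCw,\qquad C_{ij}=\sum_\alpha\delta_{\alpha i}\delta_{\alpha j}.
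\end{equation}
Whenever the usual least-squares weights $w\propto C^{-1}(1,\ldots,1)^T$~\cite{BLUE} are non-negative, they therefore minimize $V$, and the resulting error is valid for all correlations. This way of treating unknown correlations is closely related to the conservative prescriptions of~\cite{Valassi,Lista} and to covariance intersection~\cite{CI}, and we claim no originality for it.

\subsection{Limits on global fits}
\label{sec:limits}

The scaling property~\eqref{scaling} restricts what any fit can achieve. It provides a direction $\theta_*$ in parameter space with $X\theta_*=\sigma^0$ and $g\cdot\theta_*=I^0$. Contracting $X^Tw=g$ with $\theta_*$ gives
\begin{equation}
\sum_iw_i\sigma_i^0=I^0.
\end{equation}
Let each data set $k$ have an error source of its own whose relative size is at least $\nu_k$ at every point, and define $A_k=\sum_{i\in k}|w_i|\sigma_i^0$. Then $\sum_kA_k\geq I^0$ and $V(w)\geq\sum_k\nu_k^2A_k^2$. The Cauchy--Schwarz inequality, $(\sum_kA_k)^2\leq\sum_k\nu_k^2A_k^2\,\sum_l\nu_l^{-2}$, leads to
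\begin{equation}
\label{floor}
\sqrt{V(w)}\geq I^0\Big(\sum_k\nu_k^{-2}\Big)^{-1/2}.
\end{equation}
This holds for every unbiased estimate~\eqref{linear}, irrespective of the order of the conformal polynomial or the number of resonances. The anomaly counts as one of the data sets.

The bound is sharp. Suppose that the anomaly is not used and that each experiment covers the whole range, with a constant relative error $\nu_k$ and negligible statistical and interpolation errors. Integrating each data set with positive quadrature weights and averaging the results with weights $\propto\nu_k^{-2}$ then gives equality in~\eqref{floor}. In this limit a global fit cannot improve on the average of the separate integrals. SND and BaBar are close to this situation: both resolve the peaks, and their statistical errors of $0.1\%$ and $0.3\%$ are small compared to $\nu_k=0.9\%$ and $1.3\%$~\cite{SND26,BaBar}.

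A global fit also has a weakness that the average avoids. Consider a covariance matrix $D+\delta\delta^T$ with one fully correlated source $\delta$ singled out. The fit is equivalent to minimizing
\begin{equation}
\chi^2=(r-X\theta-b\,\delta)^TD^{-1}(r-X\theta-b\,\delta)+b^2,\qquad r=y-\sigma^0,
\end{equation}
with respect to $\theta$ and $b$. Eliminating $\theta$ leaves $(r-b\,\delta)^TP(r-b\,\delta)+b^2$, with the positive semidefinite matrix $P=D^{-1}-D^{-1}X(X^TD^{-1}X)^{-1}X^TD^{-1}$. In terms of the result $\hat I_D$ and the weights $w_D$ of the fit with covariance $D$, it follows that
\begin{equation}
\label{pull}
\hat I=\hat I_D-b\,(w_D\cdot\delta),\qquad b=\frac{\delta^TPr}{1+\delta^TP\delta}.
\end{equation}
A defect $m$ in the line shape, $r\to r+m$, thus changes $b$ by
\begin{equation}
|\Delta b|\leq\frac{\sqrt{\delta^TP\delta}}{1+\delta^TP\delta}\sqrt{m^TPm}\leq\frac12\sqrt{m^TPm},
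\end{equation}
with equality for $Pm\propto P\delta$ and $\delta^TP\delta=1$. A defect worth only four units of $\chi^2$ can therefore displace the integral by the entire systematic error $w_D\cdot\delta$. The fit behind~\eqref{HHKS} has $\chi^2/\text{dof}=494.7/367$, so such a displacement cannot be excluded.

For these reasons we use the SND and BaBar integrals as evaluated by the collaborations, and take their quoted errors at face value. The dispersive fit is used for the earlier scans, which cover separate energy regions and for which the interpolation matters~\cite{HHK19}.

\subsection{Data sets}
\label{sec:data}

The SND result~\eqref{SND} has to be converted to the range in~\eqref{master}. The region above $1.8\GeV$ contributes $0.121$, see App.~\ref{app:range}, and the region below $0.62\GeV$ contributes $0.006$~\cite{BaBar}. Assigning an error of $0.02$ to the conversion, we have
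\begin{equation}
I_\text{SND}=45.835,\qquad \text{Var}\,I_\text{SND}=0.06^2+0.47^2+0.02^2=0.225.
\end{equation}

BaBar gives $45.86(14)(58)$ from threshold to $2.0\GeV$, of which $0.116(5)(13)$ comes from above $1.8\GeV$~\cite{BaBar}. We subtract this part without reducing the error,
\begin{equation}
I_\text{BaBar}=45.744,\qquad \text{Var}\,I_\text{BaBar}=0.14^2+0.58^2=0.356.
\end{equation}

For the earlier SND and CMD-2 scans we use Tables~1 and~2 of~\cite{HHKS}, whose fits contain neither the BaBar nor the 2026 SND data. For $p_\text{conf}=2,3,4$ they give
\begin{align}
\delta_\epsilon=0^\circ:&\qquad45.68(48),\quad45.84(49),\quad46.01(54),\notag\\
\delta_\epsilon=3.5^\circ:&\qquad45.56(48),\quad45.73(49),\quad45.95(53).
\end{align}
We apply the prescription that leads to~\eqref{HHKS}. The central fit is the one with $p_\text{conf}=3$ and $\delta_\epsilon=0^\circ$, and its error is inflated by $\sqrt{\chi^2/\text{dof}}=\sqrt{271.2/227}$ to $0.536$. The largest changes with $p_\text{conf}$ and $\delta_\epsilon$ are $0.17$ and $0.12$. Since this input is exposed to the mechanism in~\eqref{pull}, we add the correlation-induced error $0.58$ from~\cite{KNTW}. This is an estimate, obtained with a different fit method for a compilation dominated by the same scans, but it agrees with the shift of $0.54$ in the dispersive fits of~\cite{HHK19}. Altogether,
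\begin{equation}
I_\text{scans}=45.84,\qquad \text{Var}\,I_\text{scans}=0.536^2+0.17^2+0.12^2+0.58^2=0.667.
\end{equation}

Two effects connect these inputs. First, both $I_\text{SND}$ and $I_\text{scans}$ rely on SND measurements above $1.1\GeV$. We estimate the error of this part of $I_\text{SND}$ as $0.15$, see App.~\ref{app:range}. Its influence on the dispersive fit has not been published, so we allow it to be arbitrarily correlated with the \emph{entire} fit error $0.536$. Second, all inputs require the removal of VP. The common error is estimated as $0.10$ in App.~\ref{app:VP}, and we add it on top of the published errors. All other errors of different experiments are taken to be independent, as in~\cite{HHK19,HHKS}. The resulting sources are listed in Table~\ref{tab:sources}.

\begin{table}[t]
\centering
\begin{tabular}{lccc}
\toprule
& SND 2026 & BaBar & earlier scans\\
\midrule
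central value & $45.835$ & $45.744$ & $45.84$\\
\midrule
SND, remaining errors & $0.450$ & --- & ---\\
BaBar, all errors & --- & $0.597$ & ---\\
$p_\text{conf}$ and $\delta_\epsilon$ & --- & --- & $0.208$\\
correlations within the scans & --- & --- & $0.58$\\
possible overlap & $0.15$ & --- & $0.536$\\
VP & $0.10$ & $0.10$ & $0.10$\\
\bottomrule
\end{tabular}
\caption{Inputs for $I$ and independent error sources $\delta_{\alpha i}$. The correlations within each row are left arbitrary.}
\label{tab:sources}
\end{table}

\subsection{Combined result}
\label{sec:result}

For non-negative weights with unit sum, Table~\ref{tab:sources} and~\eqref{quadratic} give
\begin{equation}
V(w)=w^T\bar Cw+0.10^2,\qquad
\bar C=\begin{pmatrix}0.225&0&0.080\\0&0.356&0\\0.080&0&0.667\end{pmatrix}.
\end{equation}
The vector $\bar C^{-1}(1,1,1)^T=(4.086,\,2.809,\,1.009)^T$ has positive entries with sum $7.904$. By Sect.~\ref{sec:method}, the minimum of $V$ is therefore at
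\begin{equation}
\label{weights}
w=(0.517,\,0.355,\,0.128),\qquad \hat I=45.80,\qquad V=\frac1{7.904}+0.0100=0.1365.
\end{equation}
Of this variance, $0.1105$ comes from the errors of the three inputs in the conventions of earlier work. The correlations within the scans and the overlap add $0.0055$ and $0.0106$, and VP adds $0.0100$. In particular, the correlation-induced error of $0.58$ enters the result only as $0.128\times0.58=0.07$.

The inputs agree more closely than their errors suggest, with $\chi^2=0.02$ for two degrees of freedom. We do not reduce the error on this account.\footnote{The SND analysis was not blinded, but according to~\cite{SND26} it was completed before any comparison with earlier measurements.}

\begin{table}[t]
\centering
\begin{tabular}{lc}
\toprule
variant & $I$\\
\midrule
central result & $45.80(37)$\\
without earlier scans & $45.80(38)$\\
without BaBar & $45.84(45)$\\
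without SND 2026 & $45.78(49)$\\
with variation of the asymptotics of $C_p$ & $45.80(37)$\\
with common radiative corrections & $45.80(41)$\\
with Belle II, dispersive evaluation & $45.98(41)$\\
with Belle II, as published & $46.10(54)$\\
\bottomrule
\end{tabular}
\caption{Variants of the combination, all including the VP error. In the last two rows the remaining error is inflated by $\sqrt{\chi^2/\text{dof}}$.}
\label{tab:variants}
\end{table}

Table~\ref{tab:variants} shows the dependence on our assumptions. Dropping the earlier scans removes all estimates that concern their correlations and their overlap with SND, and increases the error only to $0.38$. Imposing a faster asymptotic decrease of $\Im C_p$, as was done in~\cite{HHK19}, changes the three scan fits by $0.15$, $0.07$, and $0.83$~\cite{HHKS}. Taking the mean as a further error adds $0.002$ to $V$. To test the independence of the experiments, we also assume that an error as large as the BaBar one for radiative corrections, $0.5\%$ or $0.23$~\cite{BaBar}, is contained in all three inputs and is fully correlated. At the weights~\eqref{weights} this adds $0.23^2(1-\sum_iw_i^2)=0.031$ to $V$.

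The most important choice concerns Belle~II. The dispersive fit to these data has $\chi^2/\text{dof}=281.2/159$ and yields $\omega$ and $\phi$ widths that are low by $3.2\sigma$ and $2.6\sigma$~\cite{HHK25}. Because of these tensions in the line shape we leave them out of the central result, as they are left out of~\eqref{HHKS}. Their dispersive evaluation, $48.7(1.4)$~\cite{HHK25}, lies $2.0\sigma$ above~\eqref{weights}. As a fourth input it receives the weight $0.061$, with $\chi^2/\text{dof}=4.0/3$. The value $48.91(1.09)$ of the collaboration lies $2.7\sigma$ above and receives the weight $0.096$, with $\chi^2/\text{dof}=7.4/3$. In both cases the central value moves by less than our error, but in the second the scale factor cancels the gain in precision. Preliminary results are not used; this includes the one by BESIII~\cite{BESIII}, which also lies higher.

\subsection{Comparison with the global dispersive fit}
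\label{sec:update}

As a cross check, $I_\text{SND}$ can be added as a single datum to the global fits of~\cite{HHKS}. Let such a fit have central value $I_p$ and variance $v_p$, including its scale factor. In Gaussian approximation, its rescaled $\chi^2$ minimized at fixed $I$ is $(I-I_p)^2/v_p$ plus a constant. The new term $(I-I_\text{SND})^2/0.225$ depends on the fit parameters only through $I$. If the overlap is neglected, the new minimum and variance are thus
\begin{equation}
\label{update}
I_p'=I_p+t_p\,(I_\text{SND}-I_p),\qquad v_p'=0.225\,t_p,\qquad t_p=\frac{v_p}{v_p+0.225}.
\end{equation}
Each $I_p'$ belongs to an amplitude that obeys all constraints of Sect.~\ref{sec:disp}. The values in Table~\ref{tab:update} give
\begin{equation}
\label{check}
I=45.88(29)(21)(8)[37],
\end{equation}
with the same error components as in~\eqref{HHKS}. The central value differs from~\eqref{weights} by only $0.08$. We prefer~\eqref{weights}, because its error also covers the correlations and VP.

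\begin{table}[t]
\centering
\small
\begin{tabular}{lcccccc}
\toprule
&\multicolumn{3}{c}{$\delta_\epsilon=0^\circ$}&\multicolumn{3}{c}{$\delta_\epsilon=3.5^\circ$}\\
$p_\text{conf}$&2&3&4&2&3&4\\
\midrule
$\chi^2/\text{dof}$&$504.9/368$&$494.7/367$&$481.9/366$&$512.7/368$&$497.2/367$&$479.4/366$\\
$I_p$&$45.74(31)$&$45.91(32)$&$46.26(33)$&$45.61(30)$&$45.81(31)$&$46.22(32)$\\
\midrule
$t_p$&$0.37$&$0.38$&$0.39$&$0.36$&$0.37$&$0.37$\\
$I_p'$&$45.78$&$45.88$&$46.09$&$45.69$&$45.82$&$46.08$\\
\bottomrule
\end{tabular}
\caption{Global fits from~\cite{HHKS,HHK25}, with errors before the scale factor, and their update according to~\eqref{update}.}
\label{tab:update}
\end{table}

\section{Consequences for the muon anomalous magnetic moment}
\label{sec:amu}

From~\eqref{weights} we obtain
\begin{equation}
\label{final}
\amu=45.80(33)(13)(10)[37]\times10^{-10}.
\end{equation}
The errors refer to the inputs, unknown correlations, and VP, with their quadratic sum in brackets. The value agrees with~\eqref{HHKS} and~\eqref{SND}, as well as with the compilations $46.2(1.5)$~\cite{DHMZ} and $46.6(9)$~\cite{KNT19,WP20}. The total error of $0.8\%$ is less than half that of~\cite{HHK19}, $30\%$ below that of~\eqref{HHKS}, and $22\%$ below that of~\eqref{SND}. Only the first component, $0.33$, has a counterpart in the error $0.53$ of~\eqref{HHKS}.

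The bound~\eqref{floor} shows how much room is left. With $\nu_k$ in percent, SND and BaBar give $\sum_k\nu_k^{-2}=0.9^{-2}+1.3^{-2}=1.83$, and the anomaly adds $0.25$. No unbiased linear analysis of these two data sets can thus guarantee an error below $0.34$, or $0.32$ with the anomaly. Their average already reaches $0.37$ before the VP error. The normalization errors of the earlier scans are $4.6$, $2.3$, $1.3$, and $2.5$ for CMD-2, and $5.0$, $5.4$, $3.4$, $4.5$, and $4.4$ for SND~\cite{HHK19,SND20}. Counting all of them as independent adds $1.25$, so that
\begin{equation}
\label{floor_num}
\sqrt{V}\geq\frac{0.458}{\sqrt{3.33}}=0.25.
\end{equation}
This ignores VP, all statistical errors, and the growth of the systematic errors away from the peaks, so an actual analysis will stay above it. Another factor of two cannot be gained from these data by refining the dispersive representation.

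The error in~\eqref{final} is a quarter of the experimental error on $a_\mu$. The central value lies below the $3\pi$ inputs to the data-driven HVP result $693.1(4.0)$ of~\cite{WP20}, so this channel does not reduce the difference to the lattice-QCD average $713.2(6.1)$~\cite{WP25}. We do not quote a new total, since it would be dominated by the discrepancies in the $2\pi$ channel~\cite{CMD3,WP25}.

\section{Summary}
\label{sec:summary}

We have combined the 2026 SND measurement of $e^+e^-\to3\pi$ with BaBar and with a dispersive evaluation of the earlier scans. Because analyticity and unitarity do not fix the scale of the amplitude, averaging separate integrals is optimal when normalization errors dominate, and it prevents defects of a global fit function from pulling the normalization of the two most precise inputs. With the shared errors correlated in the least favorable way, we find
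\begin{equation}
\amu=45.80(37)\times10^{-10}.
\end{equation}
To our knowledge this is the first determination of this contribution to better than $1\%$.

The result relies on the published errors of the SND and BaBar integrals and on the estimates in Table~\ref{tab:sources}. We have not tested the new SND line shape against the dispersive representation, which requires a fit to the individual data points. The disagreement with Belle~II also remains unexplained. In view of~\eqref{floor_num}, a substantially smaller error will require new measurements of the normalization, above all at the $\omega$ peak.

\appendix

\section{Error from vacuum polarization}
\label{app:VP}

The bare cross section is obtained by multiplying the measured one by $|1-\Pi(s)|^2$. To leading order, an error in the VP function thus gives $\delta\sigma/\sigma=-2\,\Re\delta\Pi$. Near a narrow resonance $V$, $\Pi$ varies as rapidly as the cross section, but the average over the peak can be taken analytically. Since $\delta\Pi$ is analytic in the upper half-plane, the Poisson formula familiar from the smearing method of~\cite{PQW} gives, for a Lorentzian peak,
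\begin{equation}
\label{Poisson}
\frac{\delta I_V}{I_V}=-\frac2\pi\int_{-\infty}^\infty\diff s\,\frac{M_V\Gamma_V\,\Re\delta\Pi(s)}{(s-M_V^2)^2+M_V^2\Gamma_V^2}
=-2\,\Re\delta\Pi\big(M_V^2+iM_V\Gamma_V\big).
\end{equation}
The resonance itself contributes
\begin{equation}
\Pi_V(s)=\frac{\kappa_Vs}{s-M_V^2+iM_V\Gamma_V},\qquad \kappa_V=\frac{e^2}{g_{V\gamma}^2},
\end{equation}
with $\kappa_\omega M_\omega=0.26\MeV$ and $\kappa_\phi M_\phi=0.52\MeV$~\cite{HHK19}. At $s=M_V^2+iM_V\Gamma_V$ the denominator equals $2iM_V\Gamma_V$. Varying the parameters at fixed $s$, we find to leading order in $\Gamma_V/M_V$
\begin{equation}
\delta\Pi_V=-\frac{iM_V}{2\Gamma_V}\,\delta\kappa_V+\frac{i\kappa_VM_V}{4\Gamma_V^2}\,\delta\Gamma_V-\frac{\kappa_VM_V}{2\Gamma_V^2}\,\delta M_V.
\end{equation}
The first two terms are imaginary. Errors in the strength and the width used in the VP routine therefore drop out of~\eqref{Poisson}, so that the normalization of older $3\pi$ data does not feed back into the new results at this order. What remains is
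\begin{equation}
\frac{\delta I_V}{I_V}=\frac{\kappa_VM_V\,\delta M_V}{\Gamma_V^2}.
\end{equation}
We use $\Gamma_\omega=8.71\MeV$ and $\Gamma_\phi=4.27\MeV$~\cite{HHKS}, and take $\delta M_V=0.2\MeV$, which exceeds the differences between the masses found in~\cite{HHK19} and~\cite{HHKS}. The shifts are then $0.07\%$ and $0.6\%$. With $I_\omega<46$ and $I_\phi\lesssim6$, each amounts to about $0.03$.

The main uncertainty in the smooth part of $\Pi$ comes from the $2\pi$ channel. Near the $\omega$ its contribution has the modulus $e^2M_\rho/(g_{\rho\gamma}^2\Gamma_\rho)\simeq0.02$, for $g_{\rho\gamma}=4.9$~\cite{HHKS}. A change by $5\%$, the size of the largest discrepancies between $2\pi$ experiments~\cite{CMD3}, gives $|\delta\Pi|\simeq10^{-3}$. Even if this change were purely real, it would shift $I$ by only $0.2\%$, or $0.09$. The quadratic sum of the three effects is the estimate $0.10$ used in Table~\ref{tab:sources}.

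\section{Estimate of the contributions above $\boldsymbol{1.1}$\,GeV}
\label{app:range}

With $E=\sqrt s$ and $\sigma$ in nb, \eqref{master} reads $I=1.541\int\diff E\,\hat K\sigma/E$. Table~\ref{tab:tail} lists the SND cross sections from Table~2 of~\cite{SND20} between $1.8$ and $1.975\GeV$. The trapezoidal rule gives $\sum_ih_i\sigma_i/E_i=0.0847$. In this range $\hat K=0.964(3)$, and the removal of VP contributes a factor $0.96$, so that
\begin{equation}
I|_{[1.8,1.975]\GeV}=1.541\times0.0847\times0.964\times0.96=0.121.
\end{equation}
The statistical and systematic errors are $0.006$ and $0.005$. We use the larger error $0.02$ because these data need not be identical to those that enter~\eqref{SND}. It also covers the difference to the BaBar value quoted in Sect.~\ref{sec:data}, as well as the entire contribution below $0.62\GeV$.

\begin{table}[ht]
\centering
\small
\begin{tabular}{lccccccccc}
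\toprule
$E_i$ [MeV]&1800&1825&1850&1870&1890&1900&1925&1950&1975\\
$\sigma_i$ [nb]&1.05&1.28&1.28&0.92&0.68&1.04&0.66&0.51&0.69\\
stat.\ error [nb]&0.18&0.14&0.17&0.13&0.12&0.15&0.11&0.13&0.14\\
$h_i$ [MeV]&12.5&25&22.5&20&15&17.5&25&25&12.5\\
\bottomrule
\end{tabular}
\caption{Cross sections from~\cite{SND20}, before the removal of VP, and trapezoidal weights.}
\label{tab:tail}
\end{table}

The same table of~\cite{SND20} has 29 equidistant points between $1.1$ and $1.8\GeV$, for which the trapezoidal sum is $2.21$. With $\hat K\simeq0.94$ and the same VP factor, this region contributes about $3.1$ to $I$. The systematic error is $4.4\%$ except at the first three points, where it is larger, and adds up linearly to $4.7\%$. Together with a statistical error of $1\%$, this gives the value $0.15$ used for the overlap in Table~\ref{tab:sources}.

\end{document}
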